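\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Schoenberg's Representation Problem for the $\ell_q$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1938 Schoenberg \cite{S2} described all continuous positive definite functions $f(\|x\|_2)$ on $\R^n$ with $f(0)=1$. They are given by
\begin{equation}\label{mix}
f(r)=\int_{[0,\infty)}\omega(sr)\,d\lambda(s),
\end{equation}
where $\lambda$ is a probability measure and $\omega$ is a fixed Bessel kernel. Which of the functionals $\|x\|_q=(\sum|x_k|^q)^{1/q}$ admit a theorem of this kind? Let $\phi_n(q)$ be the class of continuous $f$ on $[0,\infty)$ such that $f(0)=1$ and $f(\|x\|_q)$ is positive definite on $\R^n$. We call $\omega\in\phi_n(q)$ a \emph{generator} if every $f\in\phi_n(q)$ has the form (\ref{mix}).

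This article answers the question for all $n\ge2$ and all finite $q$. For $q>2$ there is an explicit kernel in every dimension, and it produces the singular positive definite functions as well as the bounded ones. For $q<2$ a generator exists only in the known case $q=1$.

For $q>2$ put
\begin{equation}\label{kernel}
\Xi(z)=\frac{\Gamma((n-z)/q)}{\Gamma(z)\cos(\pi z/2)\,\Gamma((1-z)/q)},\qquad
\Omega(r)=\frac1{2\pi i}\int\Xi(z)\,r^{z-n}\,dz .
\end{equation}
The path is the polygonal line through $n+2-i\infty$, $n+2-i$, $1/2$, $n+2+i$, $n+2+i\infty$. Call a continuous function $f:(0,\infty)\to\R$ \emph{admissible} if it is bounded on $[1,\infty)$ and $\int_0^1|f(r)|r^{n-1}dr<\infty$. A tempered distribution is positive definite if its Fourier transform is a non-negative measure.

\begin{thm}
Let $n\ge2$.

{\rm a)} If $q>2$, then $\Omega(\|x\|_q)$ is positive definite. For admissible $f$, the distribution $f(\|x\|_q)$ is positive definite if and only if
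\begin{equation}\label{rep}
f(\|x\|_q)=c_0+c_1\|x\|_q^{3-n}+\int_{(0,\infty)}\Omega(s\|x\|_q)\,d\lambda(s)
\end{equation}
in $S'(\R^n)$, where $c_0,c_1\ge0$, $c_1=0$ if $n\le3$, and $\lambda$ is a non-negative measure.

{\rm b)} If $q>2$, then $\phi_2(q)$ has the generator
$$
\omega_q(r)=\frac2\pi\int_1^\infty\frac{\sin rs}{(s^q-1)^{1/q}}\,ds\quad(r>0),\qquad\omega_q(0)=1 .
$$

{\rm c)} If $0<q<2$ and $q\ne1$, then $\phi_n(q)$ has no generator.
\end{thm}

For $n\ge3$ the kernel $\Omega$ is unbounded, and this accounts for the known negative results. Koldobsky \cite{K1} solved Schoenberg's problem \cite{S1} by proving that $\exp(-\|x\|_q^\beta)$ is not positive definite if $q>2$, $n\ge3$, $\beta>0$. Lisitsky (see \cite{K3}) and Zastavnyi \cite{Z} then showed that $\phi_n(q)=\{1\}$ in this range; we recover this from a) in Section 3. The exponent $3-n$ occurs in \cite{K2}, where the positive definite powers of the norm were determined.

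Apart from Schoenberg's theorem and the trivial classes, the only finite-dimensional description known to us is that of $\phi_n(1)$, due to Cambanis, Keener and Simons \cite{CKS}. They found a generator, which for $n=2$ also serves the maximum norm. That function is $\omega_\infty$, while $\omega_2$ is the Bessel function $J_0$. For other $q$, partial results are due to Richards \cite{R} and Gneiting \cite{G}; see the survey \cite{M}. Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK} proved that $\exp(-r^q)$ generates $\bigcap_n\phi_n(q)$ for every $q\le2$. By c), their theorem has a finite-dimensional counterpart only for $q=1,2$. We do not determine the extreme points of the classes in c).

Our starting point is Lemma 5 of \cite{K1}, which expresses the Fourier transform of $\|x\|_q^\beta$ through the products $\prod_k\gamma_q(t\xi_k)$, where $\gamma_q$ is the Fourier transform of $\exp(-|x|^q)$. We show that for $q>2$ all these products are mixtures of dilations of one of them, and that this fails in the case c).

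\section{Products of the Functions $\gamma_q$}

We write $\|x\|=\|x\|_q$, and $p=q/(q-1)$ when $q>1$. Let $X=(X_1,\dots,X_n)$ have independent coordinates with density $c_q^{-1}\exp(-|x|^q)$, $c_q=2\Gamma(1+1/q)$, and put $\gamma(t)=\E\cos tX_1=\gamma_q(t)/c_q$. By convention $y_+^{-1/q}=0$ for $y\le0$.

For $q=2$ the function in the next lemma is constant on its support, by Archimedes' theorem on the sphere.

\begin{lem}\label{l1}
If $q>2$ and $0<a\le1$, then
$$J(t)=\int_\R\big(1-|t-av|^q-|v|^q\big)_+^{-1/q}\,dv$$
is non-increasing on $[0,\infty)$.
\end{lem}

\begin{proof}
Write $y^*=|y|^{q-2}y$. For $0<k\le1$ and $0\le t<(1+k^p)^{1/p}$, the line $u+kv=t$ meets the curve $|u|^q+|v|^q=1$ in two points $(u_\pm,v_\pm)$, $v_-<v_+$. Put $D=v^*-ku^*$. By convexity $D_+>0>D_-$, so the two points are $C^2$ functions of $(t,k)$. Let $L=(v_+-v_-)/2$ and parametrize the chord by $v=L(y+c)$, $u=kL(d-y)$, $|y|\le1$. Then
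$$
c+d=\frac t{kL},\qquad\Delta(c)=k^q\Delta(d),\qquad\text{where }\Delta(c)=|1+c|^q-|1-c|^q .
$$
The function $\Delta$ is odd with $\Delta'>0$, and $L$ is non-increasing in $t$. Hence for $t>0$ we have $0<c\le d$, and the $t$-derivatives $\dot c,\dot d$ are positive. Taking $k=a$ gives
$$
J(t)=\int_{-1}^1(g(1)-g(y))^{-1/q}dy,\qquad g(y)=|y+c|^q+a^q|d-y|^q .
$$
In particular $J$ is continuous on $[0,T)$, $T=(1+a^p)^{1/p}$. It vanishes on $[T,\infty)$.

Let $1<t<T$. Then $u,v>0$ on the chord, so
$$\partial_tg(y)=q\dot c\,(y+c)^{q-1}+qa^q\dot d\,(d-y)^{q-1}$$
is convex in $y$. Its values at $y=\pm1$ are equal. Thus $g(1)-g(y)$ is non-decreasing in $t$, and $J$ is non-increasing on $(1,T)$.

Now let $0<t<1$, so that $v_-<0<v_+$. Put $h(u)=(1-|u|^q)^{1/q}$ and
$$\Lambda(t,k)=\int_{u_+}^{u_-}\frac{du}{h(u)},\qquad M=-\partial_t\Lambda .$$
The function $\Lambda$ is $C^2$ up to $k=0$, where it vanishes. Since $[u_+,u_-]=\{u:|t-u|\le kh(u)\}$, we have $aJ=\int_0^aw\,\partial_k\Lambda\,dk$ with $w=(1-k^q/a^q)^{-1/q}$. The integral of $\partial_k[(1-k^q/a^q)^{1-1/q}M]$ over $(0,a)$ is zero, and therefore
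\begin{equation}\label{Jprime}
-aJ'(t)=\int_0^aw\,\partial_kM\,dk=a^{-q}\int_0^awk^{q-1}\big(k\,\partial_kM+(q-1)M\big)\,dk .
\end{equation}
At either endpoint, implicit differentiation gives
$$
\partial_tu=\frac{v^*}D,\quad\partial_tv=-\frac{u^*}D,\quad\partial_ku=-v\,\partial_tu,\quad
\partial_t^2u=\frac{k(q-1)|uv|^{q-2}}{D^3}.
$$
So $M=\sum_\pm|v_\pm|^{q-2}/D_\pm$ and $\partial_k\Lambda=\sum_\pm\partial_tu_\pm$, whence
$$
k\,\partial_kM+(q-1)M=(q-1)\sum_\pm\frac{|v_\pm|^{q-2}}{D_\pm}\Big(1-\frac{k^2|u_\pm|^{q-2}}{D_\pm^2}\Big).
$$
This is non-negative provided that
\begin{equation}\label{three}
|u_+|\le u_-,\qquad k\le|D_-|\le D_+,\qquad\frac{|v_-|^{q-2}}{|D_-|}\le\frac{v_+^{q-2}}{D_+}.
\end{equation}

To prove (\ref{three}), put $x=-v_-/v_+=\frac{1-c}{1+c}$ and $z=-u_+/u_-=\frac{1-d}{1+d}$. Then $0<x<1$ and $-1<z\le x$. The number $2LC=v_+^q-|v_-|^q=u_-^q-|u_+|^q$ is positive, which gives the first inequality. Also
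$$|D_-|=|v_-|^{q-1}+ku_-^{q-1}\ge k(|v_-|^q+u_-^q)=k.$$
For $|y|<1$ define
$$
P(y)=\frac{1+y}{1-|y|^q},\qquad Q(y)=(1-y^*)P(y)=1+\frac{y-y^*}{1-|y|^q}.
$$
Then $v_+^*=CP(x)$ and $ku_-^*=CP(z)$, so
$$D_+=C\big(P(x)+z^*P(z)\big),\qquad|D_-|=C\big(x^*P(x)+P(z)\big).$$
The function $Q-1$ is odd and equals $\sinh((q-2)s)/\sinh(qs)$ at $y=e^{-2s}$. Hence $Q$ is increasing and $Q\ge2/q$. It follows that $D_+-|D_-|=C(Q(x)-Q(z))\ge0$.

Finally, let $\alpha=x^{q-2}$. The inequality $\sinh2s\le\frac2q\sinh qs$ gives $\alpha(1-x)P(x)\le\frac2q\sqrt\alpha$. Since $P\ge1/q$,
$$
\frac{|D_-|-\alpha D_+}C=(1-\alpha)P(z)+\alpha Q(z)-\alpha(1-x)P(x)\ge\frac{1+\alpha-2\sqrt\alpha}q\ge0 .
$$
This proves (\ref{three}), and (\ref{Jprime}) gives $J'\le0$ on $(0,1)$.
\end{proof}

The next lemma says that $X_1$ is weakly stable in the sense of \cite{MOU}.

\begin{lem}\label{l2}
Let $q>2$. For each $\xi\in\R^n$ there is a probability measure $\nu_\xi$ on $[0,\|\xi\|_p]$, weakly continuous in $\xi$, such that
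$$\prod_{k=1}^n\gamma(t\xi_k)=\int\gamma(bt)\,d\nu_\xi(b),\qquad t\in\R .$$
\end{lem}

\begin{proof}
Let $0<a\le1$. Since $\Gamma(1-1/q)e^{-y}=\int_0^\infty(s-y)_+^{-1/q}e^{-s}ds$ for $y\ge0$, the density of $X_1+aX_2$ is proportional to $\int_0^\infty J(ts^{-1/q})e^{-s}ds$. By Lemma \ref{l1}, $J(t)=m((|t|,T])$ for a finite measure $m\ge0$ on $(0,T]$. So the density is proportional to $\int\exp(-|t/b|^q)\,dm(b)$. By scaling and symmetry this proves the identity for $n=2$.

The identity determines the even moments of $\nu_\xi$ as continuous functions of $\xi$, which gives uniqueness and weak continuity. The general case follows by induction on $n$.
\end{proof}

By Stirling's formula, $|\Xi(\sigma+i\tau)|=O(|\tau|^{1/2-\sigma+(n-1)/q})$ as $|\tau|\to\infty$ in vertical strips. So $\Omega$ is continuous, $|\Omega(r)|\le C(r^{1/2-n}+r^2)$, and $\Omega_s=\Omega(s\|\cdot\|)$ is a tempered distribution for $s>0$. Put $\Omega_0=1$ if $n\le3$ and $\Omega_0=\|\cdot\|^{3-n}$ if $n\ge4$.

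\begin{lem}\label{l3}
Let $q>2$.

{\rm(i)} For each $\psi\in S(\R^n)$ there is a smooth even function $\varphi$ on $\R$, integrable with all its derivatives, such that $\hat\varphi(0)=0$ and, for $r,s>0$,
$$
\E\varphi(rX_1)=\E\psi(rX),\qquad\hat\varphi(s)=\tfrac\pi2c_q^{1-n}s^{n-1}\lng\Omega_s,\psi\rng .
$$

{\rm(ii)} For $s>0$, $\hat\Omega_s$ is a non-negative measure vanishing on $\{\|\xi\|_p<s\}$.

{\rm(iii)} Let $\eta(s)$ be $1$, $\log(1/s)$ or $s^{3-n}$ according as $n=2$, $n=3$ or $n\ge4$. As $s\to0$, $\Omega_s/\eta(s)$ tends in $S'(\R^n)$ to a non-zero multiple of $\Omega_0$.
\end{lem}

\begin{proof}
In polar coordinates, $A(z)=\int\|x\|^{z-n}\psi(x)\,dx$ is the Mellin transform of an even Schwartz function. So $A$ is meromorphic, has at most simple poles at $0,-2,-4,\dots$, and decreases rapidly in vertical strips. The poles of $\Xi$ lie in $[2,\infty)$. By the theorems of Fubini and Cauchy,
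\begin{equation}\label{pair}
\lng\Omega_s,\psi\rng=\frac1{2\pi i}\int_{\re z=1/2}\Xi(z)A(z)s^{z-n}dz .
\end{equation}
The first pole of $\Xi$ is $z=\min(3,n)$. It is double if $n=3$ and simple otherwise; here we use $1/\Gamma(-2/q)\ne0$. Moving the line past it proves (iii).

Define
$$
\varphi(t)=\frac{c_q^{1-n}}{4\pi i}\int_{\re z=1/2}\frac{\Gamma((n-z)/q)}{\Gamma((1-z)/q)}A(z)|t|^{-z}dz .
$$
Moving the line to the left shows that $\varphi$ is smooth at zero. Moving it to $\re z=3/2$ shows that $\varphi^{(j)}(t)=O(|t|^{-3/2-j})$. For $\re z=1/2$ we have
$$\int_0^\infty r^{z-1}\E\psi(rX)\,dr=q^{-1}c_q^{-n}\,\Gamma((n-z)/q)A(z).$$
The same formula in dimension one shows that $\E\varphi(rX_1)$ has the same Mellin transform, so the two functions coincide. The Fourier transform of $|t|^{-z}$ is $\pi|s|^{z-1}/(\Gamma(z)\cos(\pi z/2))$. Together with (\ref{pair}) this gives the formula for $\hat\varphi(s)$, and (iii) gives $\hat\varphi(0)=0$.

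By Lemma \ref{l2}, the bounded continuous even function
$$\varphi_1(t)=(2\pi)^{-n}\int_{\R^n}\hat\psi(\xi)\int\cos bt\;d\nu_\xi(b)\,d\xi$$
also satisfies $\E\varphi_1(rX_1)=\E\psi(rX)$. By uniqueness for the Laplace transform, $\varphi_1=\varphi$. Thus $\hat\psi\ge0$ implies $\hat\varphi\ge0$. If $\hat\psi$ is supported in $\{\|\xi\|_p\le R\}$, then $\hat\varphi$ is supported in $[-R,R]$. This proves (ii).
\end{proof}

We turn to $0<q<2$. Now $X_1$ is a non-degenerate mixture of centered Gaussian variables, $\gamma>0$, and $t^{1+q}\gamma(t)$ has a positive limit as $t\to\infty$ (see \cite{K1}). Put $\Sigma=X_1+\dots+X_n$ and consider the statement
\begin{equation}\label{diag}
\begin{gathered}
\text{for every $\theta\in\R^n$, $\lng\theta,X\rng$ is distributed as $Z\Sigma$}\\
\text{for some $Z\ge0$ independent of $\Sigma$.}
\end{gathered}
\end{equation}

\begin{lem}\label{l4}
If $0<q<2$ and $\phi_n(q)$ has a generator, then {\rm(\ref{diag})} holds.
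\end{lem}

\begin{proof}
Let $\omega$ be a generator, and let $Y$ and $S$ be random vectors with characteristic functions $\omega(\|x\|)$ and $\exp(-\|x\|^q)$. We may take $S=RY$ with $R>0$ independent of $Y$. The density of $S$ is proportional to $\prod\gamma(\xi_k)$.

Fix $\sigma\in(0,q)$ such that $(n+\sigma)/(1+q)$ is not an integer. Then $R$ and $|Y|$ have finite moments of order $\sigma$. Consider the law of $\log R$ and the conditional laws of $\log|Y|$ and $\log|S|$ given that $\Theta=Y/|Y|$ equals $\theta$. Multiply them by $e^{\sigma u}$ and normalize. The resulting probability measures $\rho,y_\theta,k_\theta$ satisfy, for almost every $\theta$,
\begin{equation}\label{conv}
k_\theta=\rho*y_\theta,\qquad dk_\theta(u)=C_\theta\,e^{(n+\sigma)u}\prod_k\gamma(e^u\theta_k)\,du .
\end{equation}

We claim that
\begin{equation}\label{sup}
\operatorname*{ess\,sup}_\theta|\hat y_\theta(\tau)|=1\quad\text{for every }\tau>0 .
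\end{equation}
Otherwise there is $h(u)=1+c\cos\tau u$ with $c>1$ and $h*y_\theta\ge0$ for almost all $\theta$. Put $g(r)=\int_0^\infty(1-\omega(sr))h(\log s)s^{-1-\sigma}ds$. Then
$$
g(\|x\|)=\E\Big[|Y|^\sigma\int_0^\infty(1-\cos s\lng x,\Theta\rng)\,(h*y_\Theta)(\log s)\,\frac{ds}{s^{1+\sigma}}\Big].
$$
Hence $0\le g(r)\le Cr^\sigma$, and $e^{-\eps g}\in\phi_n(q)$ by the L\'evy--Khinchin theorem. So $g_\eps=(1-e^{-\eps g})/\eps$ is a non-negative mixture of the functions $1-\omega(s\,\cdot)$.

The function $a(u)=e^{-\sigma u}(1-\omega(e^u))$ is integrable. Its Fourier transform has no zeros, because for $\re z=\sigma$
$$\E R^z\int_0^\infty\frac{1-\omega(r)}{r^{1+z}}\,dr=\int_0^\infty\frac{1-e^{-r^q}}{r^{1+z}}\,dr=-\frac{\Gamma(-z/q)}q .$$
Choose a translated and dilated Fej\'er kernel $b\ge0$ with $\int hb<0$. By Wiener's lemma, $b(u)=\int a(u+v)e(v)\,dv$ for some bounded real $e\in L_1(\R)$. The functional $\ell(f)=\int e^{-\sigma v}f(e^v)e(v)\,dv$ takes the value $s^\sigma b(\log s)\ge0$ on $1-\omega(s\,\cdot)$. Since $0\le g_\eps\le g$, Fubini's theorem and dominated convergence give $\int hb=\ell(g)=\lim\ell(g_\eps)\ge0$. This contradiction proves (\ref{sup}).

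Choose $\tau_i\to0$ and directions $\theta^i$ with non-zero coordinates which satisfy (\ref{conv}) and $|\hat y_{\theta^i}(\tau_i)|^2\ge1-\tau_i^3$. Up to a uniformly bounded error, the logarithm of the density of $k_{\theta^i}$ is concave and piecewise linear. Its slopes are among the non-zero numbers $n+\sigma-j(1+q)$, $0\le j\le n$. Translate the maximum of this piecewise linear function to zero, which amounts to rescaling $\theta^i$. The densities are then bounded by $Ce^{-c|u|}$. Along a subsequence each $|\theta^i_k|$ converges in $[0,\infty]$, and the densities converge to a multiple of
\begin{equation}\label{limit}
e^{(n+\sigma-j(1+q))u}\prod_{k=1}^l\gamma(e^u\xi_k),\qquad j+l\le n,\quad\xi_k>0 .
\end{equation}
By (\ref{conv}) the correspondingly translated measures $y_{\theta^i}$ are tight. Every limit point of them is a point mass, since
$$\iint\tau_i^{-2}(1-\cos\tau_i(u-v))\,dy_{\theta^i}(u)\,dy_{\theta^i}(v)\le\tau_i .$$
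Thus the density of $\rho$ is a multiple of a function (\ref{limit}). By (\ref{conv}), $\int e^{wu}d\rho(u)<\infty$ for $-n-\sigma<w<nq-\sigma$. This forces $j=0$ and $l=n$.

Now (\ref{conv}) reads $\prod\gamma(t\theta_k)=\int\prod\gamma(tb\xi_k)\,d\nu(b)$ with $\nu\ge0$, and letting $t\to0$ shows that $\nu$ has mass one. So $\lng\theta,X\rng$ is distributed as $Z\lng\xi,X\rng$ with an independent $Z\ge0$. By tightness this extends from almost all $\theta$ to all $\theta$. Multiplication by $Z$ cannot decrease the ratio
$$\frac{\E\lng\theta,X\rng^4}{(\E\lng\theta,X\rng^2)^2}=3+\kappa\frac{\sum\theta_k^4}{(\sum\theta_k^2)^2},\qquad\kappa=\frac{\E X_1^4}{(\E X_1^2)^2}-3>0 .$$
Hence $\xi$ minimizes this ratio, and $\xi_1=\dots=\xi_n$.
\end{proof}

\begin{lem}\label{l5}
If $n\ge2$, $0<q<2$ and $q\ne1$, then {\rm(\ref{diag})} is false.
\end{lem}

\begin{proof}
Assume (\ref{diag}), and let first $q<1$. Put
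$$m_j=\frac{\E X_1^{2j}}{(2j)!}=\frac{\Gamma((2j+1)/q)}{\Gamma(1/q)\Gamma(2j+1)}.$$
The series for $(\log\Gamma)''$ shows that this sequence is log-convex, and $m_{j+1}/m_j\sim Cj^{2/q-2}$. Fix an integer $I$ with $I(2/q-2)>1$. For large $j$,
$$\sum_{0<i<j}m_im_{j-i}\le2\sum_{0<i<I}m_im_{j-i}+jm_Im_{j-I}=o(m_j).$$
By induction on $n$, $\E\Sigma^{2j}\sim n\,\E X_1^{2j}$. For $\theta=(1,0,\dots,0)$ we get $\E Z^2=1/n=\lim_j\E Z^{2j}$. Hence $Z$ takes only the values $0$ and $1$, and $X_1$ has an atom at zero, which is false.

Now let $1<q<2$. Comparison of even moments gives $Z\le\max|\theta_k|$, so the identity $\prod\gamma(t\theta_k)=\E\gamma(tZ)^n$ holds for complex $t$. Put $F(w)=\gamma(w^{1/p}e^{i\pi/(2q)})$ for $w>0$. Take $\theta=((1+\eps)^{1/p},(1-\eps)^{1/p},1,\dots,1)$, $|\eps|<1/2$, and $W=Z^p$. Then $W>0$ almost surely and
\begin{equation}\label{FW}
G_\eps(w):=F((1+\eps)w)F((1-\eps)w)F(w)^{n-2}=\E F(Ww)^n .
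\end{equation}
Rotating the half-line in $\int_0^\infty e^{-x^q}\cos tx\,dx$ through the angle $-\pi/(2q)$ and rescaling gives
$$F(w)=c_q^{-1}e^{-i\pi/(2q)}\,w^{1/q}\int_\R e^{iw(|v|^q-v)}dv .$$

Call a smooth function a \emph{symbol} if it has at infinity a termwise differentiable asymptotic expansion in decreasing powers of $w$. Its order is the leading exponent. We apply the method of stationary phase \cite[\S\S2.8, 2.9]{E}. The phase has one critical point, a non-degenerate minimum with value $-c<0$. It also has a singularity at zero, where $s=v-|v|^q$ satisfies $dv/ds=1+q\operatorname{sgn}(s)|s|^{q-1}+\cdots$. These two points contribute terms of exact orders $-1/2$ and $-q$ to the integral, the latter because $\sin(\pi q/2)\ne0$. Thus
$$F(w)=A(w)e^{-icw}+B(w),$$
where $A$ and $B$ are symbols of exact orders $\alpha=1/q-1/2$ and $\alpha-\delta$, with $\delta=q-1/2$.

Let $\chi\in C_c^\infty(\R)$ equal one near zero. For $0<\re z<n(1+q)/p$ put
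$$N_\eps(z)=\lim_{L\to\infty}\int_0^\infty w^{z-1}G_\eps(w)\chi(w/L)\,dw .$$
The non-oscillating part of $G_\eps$ has order $n(\alpha-\delta)=-n(1+q)/p$. The other parts can be integrated by parts arbitrarily often. So the truncated integrals are bounded in $L$, and the limit exists, is analytic in $z$, and is smooth and even in $\eps$. Moreover $N_\eps=N_0+\eps^2N_*+o(\eps^2)$, where $N_*$ is the same transform of
$$G_*=w^2(FF''-F'^2)F^{n-2}.$$

Expand $G_*$ in powers of $e^{-icw}$. The coefficient of $e^{-incw}$ is $w^2(AA''-A'^2)A^{n-2}$, of order at most $n\alpha$. That of $e^{-i(n-1)cw}$ is asymptotic to $-c^2w^2A^{n-1}B$, of order $n\alpha+2-\delta>n\alpha$. The others have order at most $n\alpha+2-2\delta$. In $G_0$ the leading term is $A^ne^{-incw}$.

Let $z=\sigma+i\tau$, $\tau\to+\infty$. By stationary phase, a term with leading part $w^\mu e^{-i\beta w}$, $\beta>0$, contributes
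$$\sqrt{2\pi/\tau}\,(\tau/\beta)^{z+\mu}e^{-i\tau-i\pi/4}(1+o(1)).$$
The non-oscillating terms and a neighborhood of $w=0$ contribute rapidly decreasing amounts, by integration by parts in $\log w$. Therefore
\begin{equation}\label{ratio}
\frac{N_*(z)}{N_0(z)}=C\tau^{2-\delta}\Big(\frac n{n-1}\Big)^{i\tau}(1+o(1)),\qquad C\ne0 .
\end{equation}

Fix $\sigma$ with $N_0(\sigma)\ne0$. Integrating $\prod\gamma(t\theta_k)=\E\gamma(tZ)^n$ against $t^{p\sigma-1}dt$ on $(0,\infty)$ shows that $\E W^{-\sigma}<\infty$. By (\ref{FW}) and dominated convergence, $N_\eps(z)=\E W^{-z}\cdot N_0(z)$. Hence $\re(N_\eps(z)/N_0(z))\le N_\eps(\sigma)/N_0(\sigma)$, with equality at $\eps=0$. Comparing the coefficients of $\eps^2$, we see that $\re(N_*(z)/N_0(z))$ is bounded above. This contradicts (\ref{ratio}), since $\delta<2$.
\end{proof}

\section{Proof of Theorem}

Case a). By Lemma \ref{l3}, $\hat\Omega_s$ is a non-zero non-negative measure for $s>0$. So the continuous function $w(s)=\lng\Omega_s,e^{-|x|^2}\rng$ is positive, and $\Omega_s/w(s)$ tends to a positive multiple of $\Omega_0$ as $s\to0$. Thus $\Omega_0$ is positive definite, and so is every distribution (\ref{rep}).

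Conversely, let $f$ be admissible and let $F=f(\|\cdot\|)$ be positive definite. For $L\ge1$ the function
$$F_L(t)=\int_{\R^{n-1}}F(t,x')\,e^{-|x'|^2/L^2}dx'$$
belongs to $L_1(\R)+L_\infty(\R)$ and is an even positive definite distribution. Let $\psi$ and $\varphi$ be as in Lemma \ref{l3}. Parseval's formula applies to $F_L$ and $\varphi$, because smooth truncations of $\varphi$ converge to it in $L_1$ with all derivatives. By Lemma \ref{l3}(i) there is a measure $\lambda_L\ge0$, independent of $\psi$, such that
\begin{equation}\label{approx}
\int_\R F_L\varphi\,dt=\int_{(0,\infty)}\lng\Omega_s,\psi\rng\,d\lambda_L(s).
\end{equation}

We compute the limit of the left-hand side. Let $H$ and $H_L$ be the densities of the images of $\psi(x)\,dx$ and $\varphi(x_1)e^{-|x'|^2/L^2}dx$ under $x\mapsto\|x\|^q$. With $g(v)=f(v^{1/q})$ we have $\int gH=\lng F,\psi\rng$ and $\int gH_L=\int F_L\varphi$. By Lemma \ref{l3}(i), the Laplace transforms satisfy
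$$\mathcal LH_L(u)=\mathcal LH(u)\,\big(\E\exp(-u^{-2/q}X_1^2/L^2)\big)^{n-1}.$$
The variable $|X_1|^q$ is the product of a standard exponential variable and an independent beta variable $B$ with parameters $1/q$, $1-1/q$. So the last expectation equals $1-\mathcal L\rho_L(u)$, where
$$\rho_L(v)=-\frac d{dv}\,\E\exp(-(vB)^{2/q}/L^2).$$
The function $\rho_L(v)=L^{-q}\rho_1(v/L^q)$ is a probability density, and $\rho_L(v)\le L^{-2}v^{2/q-1}$. We obtain
$$H_L=H+\sum_{j=1}^{n-1}(-1)^j\binom{n-1}jH*\rho_L^{*j}.$$

On $(0,1]$ we have $|H(v)|\le Cv^{n/q-1}$, and hence $|H*\rho_L^{*j}(v)|\le C'L^{-2}v^{n/q-1}$. By admissibility, $\int_0^1g\cdot(H*\rho_L^{*j})\to0$. On $[1,\infty)$ the function $g$ is bounded, and continuity of translations gives
$$\Big\|H*\rho_L^{*j}-\rho_L^{*j}\int\psi\Big\|_{L_1}\to0 .$$
Choose a sequence $L\to\infty$ along which all the numbers $\int_1^\infty g\rho_L^{*j}$ converge. By (\ref{approx}) there is a real $c_0$ such that
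$$\int\lng\Omega_s,\psi\rng\,d\lambda_L(s)\to\lng F-c_0,\psi\rng\qquad\text{for every }\psi\in S(\R^n).$$

Taking $\psi=e^{-|x|^2}$ shows that the measures $w\,d\lambda_L$ have bounded masses. Pass to a subsequence converging vaguely on $[0,\infty)$. If $\hat\psi$ has compact support, then by Lemma \ref{l3}(ii), (iii) the function $\lng\Omega_s,\psi\rng/w(s)$ extends to a continuous function with compact support on $[0,\infty)$. Therefore
\begin{equation}\label{meas}
\hat F=(2\pi)^nc_0\delta_0+c_1\hat\Omega_0+\int_{(0,\infty)}\hat\Omega_s\,d\lambda(s)
\end{equation}
as measures, with $c_1\ge0$ and $\lambda\ge0$.

If $n\le3$, absorb $c_1$ into $c_0$. If $n\ge4$, the measure $\hat\Omega_0$ is homogeneous of degree $-3$ and has no atom at zero. The measures $\hat\Omega_s$, $s>0$, have no atom there either, so $c_0\ge0$. All terms of (\ref{meas}) are now dominated by the tempered measure $\hat F$. Hence (\ref{meas}) holds in $S'(\R^n)$, and (\ref{rep}) follows.

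The total mass of $\hat\Omega_s$ does not depend on $s>0$ and is proportional to $\lim_{s\to0}w(s)$. By Lemma \ref{l3}(iii) it is infinite for $n\ge3$, as is the mass of $\hat\Omega_0$ for $n\ge4$. If $f\in\phi_n(q)$, then $\hat F$ is finite, so (\ref{meas}) gives $\phi_n(q)=\{1\}$ for $n\ge3$.

\medskip
Case b). Let $n=2$. The integral defining $\omega_q$ converges locally uniformly on $(0,\infty)$, and $\omega_q(0+)=1$, because $(s^q-1)^{-1/q}-1/s$ is integrable on $(1,\infty)$. Let $m\in C_c^\infty(0,\infty)$ and $\tilde m(z)=\int r^{z-1}m(r)\,dr$. Then
$$\int_0^\infty\sin(rs)\,m(r)\,r\,dr=\frac1{2\pi i}\int_{\re z=3/2}\Gamma(2-z)\sin\frac{\pi z}2\,s^{z-2}\,\tilde m(z)\,dz .$$
The beta integral and the reflection formula give
$$\frac2\pi\,\Gamma(2-z)\sin\frac{\pi z}2\int_1^\infty\frac{s^{z-2}\,ds}{(s^q-1)^{1/q}}=\Gamma(1-1/q)\,\Xi(z).$$
Comparing with (\ref{kernel}), we find that $\omega_q=\Gamma(1-1/q)\,\Omega$. Thus $\omega_q\in\phi_2(q)$. If $f\in\phi_2(q)$, the measure $\lambda$ in (\ref{meas}) is finite. So (\ref{rep}) holds pointwise and takes the form (\ref{mix}), with $c_0$ as the mass at $s=0$.

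\medskip
Case c). A generator would imply (\ref{diag}) by Lemma \ref{l4}, and this is excluded by Lemma \ref{l5}. \qed

\end{document}
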